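\documentclass[a4paper,11pt,fleqn]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,stmaryrd,booktabs,hyperref}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\BTL}{\mathsf{BTL}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\negg}{{\sim}}
\newcommand{\timp}{\rightarrowtriangle}
\newcommand{\tequiv}{\leftrightarrowtriangle}
\newcommand{\limp}{\multimap}
\newcommand{\hook}{\hookrightarrow}
\newcommand{\shriek}{\mathop{!}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\NE}{\mathsf{NE}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\eqr}{\mathsf{eq}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\eqv}{\mathsf{eqv}}
\newcommand{\homo}{\mathsf{hom}}
\newcommand{\sm}{\mathsf{small}}
\newcommand{\cst}{\mathsf{cst}}
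\newcommand{\one}{\mathsf{one}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\Ax}[1]{\textup{\textsf{(#1)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Axiomatizations of Team Logics\\ with Generalized Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{Abstract.}
Lück axiomatized $\FO(\negg)$, first-order team logic with Boolean negation and without dependence atoms.
We extend his system to a sound and complete one for a strictly more expressive logic $\BTL$, and we determine exactly which atoms can be added to $\FO(\negg)$.
For an arbitrary generalized atom $D$, the logic $\FO(\negg,D)$ is axiomatizable if and only if two conditions hold: $D$ only records which of boundedly many equivalence classes a team meets, and the classical logic underlying $D$ is axiomatizable.
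The same holds for compactness.

It follows that $\BTL$ is the greatest axiomatizable extension of $\FO(\negg)$ by first-order definable atoms, and the greatest one with the Löwenheim--Skolem property.
We also show that strict splitting and the strict existential quantifier each destroy axiomatizability and compactness, which answers a question of Lück.
\end{abstract}

\noindent\textit{Keywords and phrases:} axiomatization, team logic, generalized atom, Lindström theorem, strict semantics

\section{Introduction}

A complete proof system reduces the question whether a formula is valid to the search for a finite object.
In classical logic it is well understood how far this is possible.
Gödel's theorem supplies such a system for first-order logic $\FO$, and Lindström~\cite{Lin69} showed that, under mild assumptions, no stronger logic with the Löwenheim--Skolem property has one.
This paper locates the corresponding boundary for team logic.

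\smallskip

In \emph{team semantics}, which is due to Hodges~\cite{Hod97}, a formula speaks about a set of assignments.
Väänänen~\cite{Vaa07} used it to express functional dependence by an atomic formula.
Atoms of independence~\cite{GV13} and of inclusion and exclusion~\cite{Gal12} followed, and Kuusisto~\cite{Kuu15} introduced a general notion of atom that covers all of them.
Dependence atoms, splitting, the team quantifiers and the Boolean negation $\negg$ together form \emph{team logic} $\TL$, which has the strength of second-order logic~\cite{KN11}.
Even without $\negg$, only partial axiomatizations are possible~\cite{KV13,Yan16}.

\smallskip

Lück~\cite{Lue18} proved that the logic $\FO(\negg)$, which keeps all operators of $\TL$ and drops the dependence atoms, has a sound and complete Hilbert system.
His proof reduces every formula to the Boolean closure $\B(\FO)$ of the classical formulas.
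He left open whether logics without this collapse can be axiomatized, and whether his theorem survives if the \emph{strict} variants of the operators are added.
On the negative side, Galliani~\cite{Gal16} had shown that the constancy atom alone lifts $\FO(\negg)$ to $\TL$.

\smallskip

Later work has mostly changed the set of operators.
Kontinen and Yang~\cite{KY23} axiomatized the logic $\mathsf{FOT}$, which defines all first-order properties of non-empty teams but has neither splitting nor the quantifiers of $\TL$.
Hyttinen, Puljujärvi and Quadrellaro~\cite{HPQ24} proved a Lindström theorem for it.
Ciardelli and Kontinen~\cite{CK26} showed that inquisitive first-order logic is neither compact nor axiomatizable, and Engström and Kontinen~\cite{EK26} that $\mathsf{FOT}$ with intuitionistic implication encodes second-order logic.
Galliani~\cite{Gal15,Gal19,Gal21} identified large families of atoms that keep all sentences first-order when $\negg$ is absent or is applied only to atoms and literals.
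None of these results decides which atoms are compatible with an axiomatization when all operators of $\FO(\negg)$ are present.

\subsubsection*{Contribution}

We answer this question for all atoms.

First, we extend Lück's completeness theorem to \emph{bounded team logic} $\BTL$ (Theorem~\ref{thm:complete}).
It adds to $\FO(\negg)$ atoms stating that the values of $\vec x$ lie in a single class of a definable equivalence relation with at most $n$ classes.
This logic does not collapse to $\B(\FO)$.

The main step is a converse.
Call an atom \emph{bounded} if for some $n$ every structure carries an equivalence relation with at most $n$ classes such that the truth of the atom depends only on the classes that the team meets.
We prove that every atom that is not bounded makes $\FO(\negg)$ non-axiomatizable and non-compact (Theorem~\ref{thm:unbounded}).
No definability, monotonicity or relativization assumption is made on the atom, and it may refer to relations and functions of the structure.

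Together these results give an exact criterion (Theorem~\ref{thm:main}).
The logic $\FO(\negg,D)$ is axiomatizable if and only if $D$ is bounded and a classical logic $\FO[D]$, which applies $D$ only to finite lists of tuples, is axiomatizable.
If the atoms are first-order definable, or if the Löwenheim--Skolem property is required, then $\BTL$ is the greatest axiomatizable extension (Theorem~\ref{thm:maximal}).

\smallskip

Section~\ref{sec:prelim} fixes notation.
The proof system for $\BTL$ is presented in Section~\ref{sec:btl}.
Section~\ref{sec:unbounded} treats unbounded atoms, and Section~\ref{sec:class} derives the classification.
Section~\ref{sec:strict} gives a negative answer to Lück's question on strict semantics.
Two standard arguments are carried out in the appendix.

\section{Preliminaries}\label{sec:prelim}

We fix a countable vocabulary $\tau$ with infinitely many relation and function symbols of every arity, and a countably infinite set $\Var$ of variables.
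The domain $A$ of a structure $\A$ is non-empty.
The letters $\alpha,\beta,\gamma,\varepsilon,\rho$ denote formulas with classical semantics, and $\varphi,\psi,\vartheta,\chi$ denote formulas of team logics.

A logic is \emph{axiomatizable} if its valid formulas are recursively enumerable, and \emph{compact} if all its finitely satisfiable sets of formulas are satisfiable.
A proof system is \emph{sound and complete} if $\Phi\vdash\varphi$ is equivalent to $\Phi\vDash\varphi$ for arbitrary sets $\Phi$.
We write $\LL\le\LL'$ if every $\LL$-formula is equivalent to an $\LL'$-formula.

\subsection{First-order team logic}

We use the setting of~\cite{Lue18}.
A \emph{team} in $\A$ is a set $T$ of assignments $s\colon\Var\to A$.
For a tuple $\vec t$ of terms, let $T(\vec t\,):=\{s(\vec t\,)\mid s\in T\}$.
For $V\subseteq\Var$, a \emph{$V$-variant} of $T$ is a team with the same restriction to $\Var\setminus V$ as $T$.
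The $x$-variants of $T$ are exactly the supplementing teams of lax semantics, in which each assignment receives a non-empty set of values for $x$.

The formulas of $\FO(\negg)$ are given by
\[
\varphi ::= \alpha\mid\negg\varphi\mid\varphi\timp\varphi\mid\varphi\limp\varphi\mid\forall x\,\varphi\mid\shriek x\,\varphi\qquad(\alpha\in\FO).
\]
With the structure $\A$ understood, their semantics is
\begin{alignat*}{2}
&T\vDash\alpha &&\;\Leftrightarrow\; s\vDash\alpha\text{ for all }s\in T,\\
&T\vDash\negg\varphi &&\;\Leftrightarrow\; T\nvDash\varphi,\\
&T\vDash\varphi\timp\psi &&\;\Leftrightarrow\; T\nvDash\varphi\text{ or }T\vDash\psi,\\
&T\vDash\varphi\limp\psi &&\;\Leftrightarrow\; U\vDash\psi\text{ whenever }T=S\cup U\text{ and }S\vDash\varphi,\\
&T\vDash\forall x\,\varphi &&\;\Leftrightarrow\; \{s^x_a\mid s\in T,\ a\in A\}\vDash\varphi,\\
&T\vDash\shriek x\,\varphi &&\;\Leftrightarrow\; T'\vDash\varphi\text{ for all $x$-variants $T'$ of }T.
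\end{alignat*}
The fragment that uses only $\negg$ and $\timp$ on top of $\FO$ is $\B(\FO)$.
The Boolean conjunction, disjunction and equivalence defined from $\negg$ and $\timp$ are written $\owedge$, $\ovee$ and $\tequiv$.
Further abbreviations are
\begin{align*}
&\varphi\otimes\psi:=\negg(\varphi\limp\negg\psi),\qquad \exists x\,\varphi:=\negg\shriek x\,\negg\varphi,\qquad \E\alpha:=\negg\neg\alpha,\\
&\NE:=\negg\bot,\qquad \alpha\hook\varphi:=\neg\alpha\otimes(\alpha\owedge\varphi).
\end{align*}
Thus $\bot$ holds only in the empty team, and $\alpha\hook\varphi$ says that $\{s\in T\mid s\vDash\alpha\}$ satisfies $\varphi$ (see~\cite{Gal15,KN11}).
The formulas $\top\limp\varphi$ and $\top\otimes\varphi$ say that all subteams, respectively some subteam, satisfy $\varphi$.

A block $\exists\vec x$ or $\shriek\vec x$ of distinct variables ranges over the $\vec x$-variants $T'$ of $T$.
If $T\neq\emptyset$, then $T'(\vec x)$ can be any non-empty relation, while $T'(\vec y)=T(\vec y)$ for all $\vec y$ disjoint from $\vec x$.

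\subsection{Generalized atoms}

\begin{definition}
Let $\sigma\subseteq\tau$ be finite and $k\ge1$.
An \emph{atom} of type $(\sigma,k)$ is an isomorphism-closed class $D$ of pairs $(\A,R)$, where $\A$ is a $\sigma$-structure and $\emptyset\ne R\subseteq A^k$.
For a $\tau$-structure $\A$ we write $R\in D^\A$ if $(\A{\restriction}\sigma,R)\in D$.
For a $k$-tuple $\vec x$ of variables,
\[
(\A,T)\vDash D(\vec x)\;\Leftrightarrow\;T=\emptyset\text{ or }T(\vec x)\in D^\A.
\]
The atom is \emph{first-order definable} if $D$ is the class of models of an $\FO$-sentence.
For a countable set $\DD$ of atoms, $\FO(\negg,\DD)$ extends the grammar of $\FO(\negg)$ by all formulas $D(\vec x)$, where $D$ is a member of $\DD$ or a copy of one with its symbols renamed.
\end{definition}

For $\sigma=\emptyset$ these are the generalized atoms of~\cite{Kuu15}, with the usual convention that atoms hold in the empty team.
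The reason to allow $\sigma\neq\emptyset$ is generality.
In any extension of $\FO(\negg)$, an isomorphism-invariant formula $\varphi$ that depends only on finitely many symbols and on $T(\vec x)$ defines an atom, namely $\bot\ovee\varphi$.
So our negative results apply to every logic that consists of such formulas and is effectively closed under renaming and under the operators of $\FO(\negg)$.

The logic $\FO(\negg,\DD)$ is \emph{local}: the truth of a formula depends only on the restriction of the team to its free variables.
The usual induction~\cite{Gal12,Lue18b} applies, as it needs only that $D(\vec x)$ depends on $T$ through $T(\vec x)$.
For a closed formula $\varphi$ we therefore write $\A\vDash\varphi$ if the non-empty teams in $\A$ satisfy $\varphi$.
A logic has the \emph{Löwenheim--Skolem property} if each closed formula that is true in some structure is true in a finite or countable one.

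In the empty team, all classical formulas and atoms are true and all operators are truth-functional.
Hence the truth value of a formula in the empty team is computable and does not depend on the structure.

\subsection{Proof systems}

Lück's system $\mathsf{HULSQ}$ consists of a Hilbert system $\mathsf H$ for $\FO$ and the axioms and rules in Figure~\ref{fig:old}.
The axioms \Ax{L1}--\Ax{L3} and modus ponens prove all instances of Boolean tautologies in $\negg$ and $\timp$.

\begin{figure}[t]
\centering\small
\begin{tabular}{lll}
\toprule
$\mathsf U$&\Ax{U}&$\negg\alpha\timp\neg\alpha$\quad($\alpha$ a sentence)\\
\midrule
$\mathsf L$&\Ax{L1}&$\varphi\timp(\psi\timp\varphi)$\\
&\Ax{L2}&$(\varphi\timp(\psi\timp\vartheta))\timp((\varphi\timp\psi)\timp(\varphi\timp\vartheta))$\\
&\Ax{L3}&$(\negg\varphi\timp\negg\psi)\timp(\psi\timp\varphi)$\\
&\Ax{L4}&$(\alpha\to\beta)\timp(\alpha\timp\beta)$\\
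&\Ax{E$\timp$}&from $\varphi$ and $\varphi\timp\psi$ infer $\psi$\\
\midrule
$\mathsf S$&\Ax{F$\otimes$}&$(\alpha\otimes\beta)\tequiv(\alpha\lor\beta)$\\
&\Ax{F$\limp$}&$\alpha\timp(\varphi\limp\alpha)$\\
&\Ax{Lax}&$\varphi\timp((\varphi\limp\psi)\timp(\vartheta\limp\psi))$\\
&\Ax{Ex$\limp$}&$(\varphi\limp(\psi\limp\vartheta))\timp(\psi\limp(\varphi\limp\vartheta))$\\
&\Ax{C$\limp$}&$(\varphi\limp\negg\psi)\timp(\psi\limp\negg\varphi)$\\
&\Ax{Dis$\limp$}&$(\varphi\limp(\psi\timp\vartheta))\timp((\varphi\limp\psi)\timp(\varphi\limp\vartheta))$\\
&\Ax{Nec$\limp$}&from a theorem $\varphi$ infer $\psi\limp\varphi$\\
\midrule
$\mathsf Q$&\Ax{Lin$\forall$}&$\forall x\,\negg\varphi\tequiv\negg\forall x\,\varphi$\\
&\Ax{F$\exists$}&$\exists x\,\alpha\tequiv\neg\forall x\,\neg\alpha$\\
&\Ax{D$\exists\otimes$}&$\exists x(\varphi\otimes\psi)\tequiv(\exists x\,\varphi\otimes\exists x\,\psi)$\\
&\Ax{E$\forall$}&$\forall x\,\alpha\timp\shriek x\,\alpha$\\
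&\Ax{I$\forall$}&$\shriek x\,\varphi\timp\forall x\,\varphi$\\
&\Ax{Dis$\forall$}&$\forall x(\varphi\timp\psi)\timp(\forall x\,\varphi\timp\forall x\,\psi)$\\
&\Ax{Dis!}&$\shriek x(\varphi\timp\psi)\timp(\shriek x\,\varphi\timp\shriek x\,\psi)$\\
&\Ax{UG!}&from a theorem $\varphi$ infer $\shriek x\,\varphi$\\
\bottomrule
\end{tabular}
\caption{The systems $\mathsf U$, $\mathsf L$, $\mathsf S$ and $\mathsf Q$ of~\cite{Lue18}}\label{fig:old}
\end{figure}

\begin{theorem}[Lück~\cite{Lue18}; part 3 is due to Galliani~\cite{Gal16}]\label{thm:lueck}\leavevmode
\begin{enumerate}
\item $\mathsf{HULSQ}$ is sound and complete for $\FO(\negg)$, and $\FO(\negg)$ is compact.
\item Every $\FO(\negg)$-formula is provably equivalent to a $\B(\FO)$-formula. In particular, such a formula can be computed.
\item Every closed $\FO(\negg)$-formula is equivalent on non-empty teams to an $\FO$-sentence.
\end{enumerate}
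\end{theorem}

The soundness proofs in~\cite{Lue18} use nothing about the shape of $\varphi,\psi,\vartheta$.
So the system remains sound if these letters range over $\FO(\negg,\DD)$.

\section{Axioms of bounded constancy}\label{sec:btl}

Let $\varepsilon(\vec u,\vec v)\in\FO$ have no free variables outside the $k$-tuples $\vec u,\vec v$, and let $n\ge1$.
The $\FO$-sentence $\eqr^n_\varepsilon$ says that $\varepsilon$ defines an equivalence relation on $A^k$ with at most $n$ classes.

\begin{definition}
The \emph{bounded constancy atom} $\con^n_\varepsilon(\vec x)$ holds in a non-empty team $T$ if $\A\vDash\eqr^n_\varepsilon$ and $T(\vec x)$ is contained in one $\varepsilon$-class.
\emph{Bounded team logic} $\BTL$ is the extension of $\FO(\negg)$ by all these atoms.
\end{definition}

These atoms are first-order definable.
To axiomatize them we name representatives of the classes, in the manner of Henkin constants.
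For a list $\mathbf c=(\vec c_1,\dots,\vec c_n)$ of $k$-tuples of constants, let
\[
\rep_\varepsilon(\mathbf c)\;:=\;\eqr^n_\varepsilon\to\forall\vec u\,\bigvee_{i=1}^n\varepsilon(\vec u,\vec c_i).
\]
The system $\mathsf B$ is shown in Figure~\ref{fig:new}.
In $\mathsf{HULSQB}$, the letters $\varphi,\psi,\vartheta$ range over $\BTL$.

\begin{figure}[t]
\centering
\begin{tabular}{ll}
\toprule
\Ax{Con}&$\rep_\varepsilon(\mathbf c)\timp\big(\con^n_\varepsilon(\vec x)\tequiv(\gamma_1\ovee\dots\ovee\gamma_n)\big)$,\\
&where $\gamma_i:=\eqr^n_\varepsilon\land\varepsilon(\vec x,\vec c_i)$\\
\midrule
\Ax{Wit}&from a theorem $\rep_\varepsilon(\mathbf c)\timp\varphi$ infer $\varphi$, provided that the constants\\
&in $\mathbf c$ are pairwise distinct and occur neither in $\varepsilon$ nor in $\varphi$\\
\bottomrule
\end{tabular}
\caption{The system $\mathsf B$}\label{fig:new}
\end{figure}

\begin{theorem}\label{thm:complete}
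The system $\mathsf{HULSQB}$ is sound and complete for $\BTL$, and $\BTL$ is axiomatizable and compact.
Every closed $\BTL$-formula is equivalent on non-empty teams to an $\FO$-sentence, so $\BTL$ has the Löwenheim--Skolem property.
\end{theorem}

\begin{lemma}\label{lem:sound}
The system $\mathsf{HULSQB}$ is sound for $\BTL$.
\end{lemma}
\begin{proof}
Consider \Ax{Con}.
In the empty team both sides of the equivalence are true.
Let $T\ne\emptyset$ satisfy $\rep_\varepsilon(\mathbf c)$.
If $\eqr^n_\varepsilon$ fails, both sides are false.
Otherwise every class contains some $\vec c_i$, and both sides say that $T(\vec x)$ lies in one class.

For \Ax{Wit}, suppose that $\rep_\varepsilon(\mathbf c)\timp\varphi$ is valid.
In any structure we can reinterpret $\mathbf c$ so that $\rep_\varepsilon(\mathbf c)$ becomes true, and this does not affect $\varphi$.
Hence $\varphi$ is valid.
So all theorems are valid.
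The only rules that apply to non-theorems are the two forms of modus ponens, which preserve truth.
\end{proof}

\subsection{Atom elimination}

Let $\varphi\in\BTL$.
For each pair $(\varepsilon,n)$ that occurs in an atom of $\varphi$, choose its own list $\mathbf c$ of distinct new constants.
Let $\rho_1,\dots,\rho_m$ be the resulting sentences $\rep_\varepsilon(\mathbf c)$, and let $\rho_\varphi:=\rho_1\land\dots\land\rho_m$.
The formula $\varphi^*\in\FO(\negg)$ arises from $\varphi$ by replacing each atom with the corresponding disjunction $\gamma_1\ovee\dots\ovee\gamma_n$ from \Ax{Con}.

\begin{lemma}[Atom elimination]\label{lem:elim}
$\rho_\varphi\timp(\varphi\tequiv\varphi^*)$ is a theorem of $\mathsf{HULSQB}$.
\end{lemma}
\begin{proof}
Put $\rho:=\rho_\varphi$.
We show $\vdash\rho\timp(\psi\tequiv\psi^*)$ by induction on the subformulas $\psi$ of $\varphi$.
For atoms this follows from \Ax{Con} and $\vdash\rho\timp\rho_j$.
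Classical formulas and the cases $\negg$ and $\timp$ need only Boolean reasoning.

Let $O$ be one of the unary operators $\forall x$, $\shriek x$ and $\vartheta\limp(\cdot)$.
Each has a distribution axiom and admits necessitation, where for $\forall x$ we combine \Ax{UG!} and \Ax{I$\forall$}.
Moreover $\vdash\rho\timp O\rho$.
For $\limp$ this is \Ax{F$\limp$}.
For the quantifiers it is a valid $\FO(\negg)$-formula because $\rho$ is a sentence, so Theorem~\ref{thm:lueck} applies.
Now $\vdash\rho\timp(\psi\timp\psi')$ yields $\vdash O\rho\timp(O\psi\timp O\psi')$, and hence $\vdash\rho\timp(O\psi\timp O\psi')$.
This settles the quantifiers and the right argument of $\limp$.

Finally, $\psi\limp\vartheta$ is provably equivalent to $\psi\limp\negg\negg\vartheta$ by \Ax{Nec$\limp$} and \Ax{Dis$\limp$}, and thus to $\negg\vartheta\limp\negg\psi$ by \Ax{C$\limp$}.
This reduces the left argument to the right one.
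\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Let $\varphi$ be valid.
By Lemmas~\ref{lem:sound} and~\ref{lem:elim}, the $\FO(\negg)$-formula $\rho_\varphi\timp\varphi^*$ is valid, so it is provable by Theorem~\ref{thm:lueck}.
Lemma~\ref{lem:elim} gives $\vdash\rho_\varphi\timp\varphi$.
Since $\rho_1\timp(\cdots\timp(\rho_m\timp\rho_\varphi))$ is a valid $\FO(\negg)$-formula as well, we obtain
\[
\vdash\rho_1\timp(\cdots\timp(\rho_m\timp\varphi)).
\]
Then $m$ applications of \Ax{Wit} produce $\vdash\varphi$.

Next let $\Phi\subseteq\BTL$ be finitely satisfiable.
After a renaming, infinitely many constants are absent from $\Phi$, so we can fix one list $\mathbf c$ for each pair $(\varepsilon,n)$ in $\Phi$.
The set $\{\rho_\varphi,\varphi^*\mid\varphi\in\Phi\}$ is finitely satisfiable, as the new constants can always be interpreted so that all $\rho_\varphi$ hold.
It has a model by Theorem~\ref{thm:lueck}, and this is a model of $\Phi$ by Lemma~\ref{lem:elim}.
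So $\BTL$ is compact.

If now $\Phi\vDash\varphi$, then $\varphi_1\timp(\cdots\timp(\varphi_r\timp\varphi))$ is valid, and hence provable, for some $\varphi_1,\dots,\varphi_r\in\Phi$.
Therefore $\Phi\vdash\varphi$.

If $\varphi$ is closed, then so is $\rho_\varphi\owedge\varphi^*$, and the latter is equivalent on non-empty teams to an $\FO$-sentence.
Quantifying the new constants existentially gives a sentence equivalent to $\varphi$ on non-empty teams.
\end{proof}

\subsection{Examples in bounded team logic}

\begin{example}
Suppose that $\eqr^n_\varepsilon$ holds.
Then $\top\limp(\con^n_\varepsilon(x)\timp\con^n_\varepsilon(y))$ says that the class of $y$ is a function of the class of $x$.
In a group with a predicate for a subgroup of index at most $n$, this expresses dependence between cosets.
If $\varepsilon$ is equality, we obtain the ordinary dependence atom on structures with at most $n$ elements.
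\end{example}

\begin{proposition}\label{prop:strictly}
$\BTL$ is strictly more expressive than $\FO(\negg)$, even on infinite structures.
\end{proposition}
\begin{proof}
Let $A=\{0,1,2\}\times\mathbb N$, and let $\varepsilon(u,v)$ be a binary relation symbol interpreted as equality of first components.
Let all other relations be empty and all functions be constant with value $(2,0)$.
Swapping the first components $0$ and $1$ is an automorphism $\pi$.
If $s(x)=(0,0)$, then $\{s\}$ and $\{s,\pi\circ s\}$ satisfy the same $\FO$-formulas.
By Theorem~\ref{thm:lueck} they satisfy the same $\FO(\negg)$-formulas.
But only the first team satisfies $\con^3_\varepsilon(x)$.
\end{proof}

\section{Unbounded atoms}\label{sec:unbounded}

In this section, $D$ is a fixed atom of type $(\sigma,k)$.
All auxiliary symbols are chosen outside $\sigma$, so their interpretation does not affect $D^\A$.

\begin{definition}
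$D$ is \emph{$n$-bounded} if for every $\A$ there is an equivalence relation on $A^k$ with at most $n$ classes such that $R\in D^\A\Leftrightarrow R'\in D^\A$ whenever the non-empty relations $R$ and $R'$ meet the same classes.
It is \emph{bounded} if it is $n$-bounded for some $n$.
\end{definition}

\begin{theorem}\label{thm:unbounded}
If $D$ is not bounded, then $\FO(\negg,D)$ is neither axiomatizable nor compact.
\end{theorem}

The proof occupies the rest of the section.
We show that boundedness can fail in only two ways, and that each of them allows the logic to define finiteness.

\subsection{Defining finiteness}

A logic \emph{defines finiteness} if it has a closed formula $\chi$ and a unary predicate $P$ such that $P^\A$ is finite whenever $\A\vDash\chi$, and arbitrarily large finite sizes occur.

\begin{lemma}\label{lem:finiteness}
If $\FO(\negg,\DD)$ defines finiteness, then it is neither axiomatizable nor compact.
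\end{lemma}
\begin{proof}
The formulas $\NE$ and $\chi$ together with all sentences ``$|P|\ge m$'' violate compactness.
Let $\alpha$ be an $\FO$-sentence in one new binary relation symbol, and let $\alpha^Q$ be its relativization to a new predicate $Q$.
Then $\alpha$ has no finite model if and only if
\[
\negg\big(\NE\owedge\chi\owedge\text{``$\emptyset\ne Q\subseteq P$''}\owedge\alpha^Q\big)
\]
is valid.
By Trakhtenbrot's theorem (see~\cite{EFT}), the set of these $\alpha$ is not recursively enumerable.
\end{proof}

Constancy and negation together simulate second-order quantifiers~\cite{KN11,Gal16}.
We need a relativized form of this fact.
Let $\beta$ be a relational second-order sentence written with $\neg$, $\land$ and $\exists$.
Treating the empty relation in a separate disjunct, we may assume that relation variables range over non-empty relations.
We also assume that no variable is quantified twice.
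Assign to each relation variable $X$ a tuple $\vec x_X$ of new variables, and let $V$ be a finite set that contains these and the individual variables of $\beta$.
Given $\nu(x)\in\FO$ and formulas $\cst(y)$, define $\beta^\sharp$ by leaving first-order atomic formulas unchanged and putting
\begin{align*}
&(X\vec y)^\sharp:=\E(\vec x_X=\vec y),\qquad(\neg\gamma)^\sharp:=\negg\gamma^\sharp,\qquad(\gamma\land\gamma')^\sharp:=\gamma^\sharp\owedge\gamma'^\sharp,\\
&(\exists y\,\gamma)^\sharp:=\exists y\,(\nu(y)\owedge\cst(y)\owedge\gamma^\sharp),\qquad
(\exists X\gamma)^\sharp:=\exists\vec x_X\Big(\bigwedge_{x\in\vec x_X}\nu(x)\owedge\gamma^\sharp\Big).
\end{align*}

\begin{lemma}\label{lem:so}
Let $\nu$ define a set $N\neq\emptyset$ in $\A$, and let $T_0$ be a non-empty team.
Suppose that $T\vDash\cst(y)\Leftrightarrow|T(y)|=1$ for all $y\in V$ and all $V$-variants $T$ of $T_0$ with $T(y)\subseteq N$.
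Then $T_0\vDash\beta^\sharp$ if and only if $\beta$ holds in the relational structure induced on $N$.
\end{lemma}

The proof is in the appendix.
Below, $\fin$ is a second-order sentence saying that the domain is finite.

\subsection{The congruence of an atom}

We adapt the Myhill--Nerode congruence, with union in place of concatenation.
For non-empty $R,R'\subseteq A^k$, let
\[
R\approx R'\quad:\Leftrightarrow\quad\text{for all }S\subseteq A^k:\ \big(R\cup S\in D^\A\Leftrightarrow R'\cup S\in D^\A\big).
\]
Equivalent relations agree on membership in $D^\A$, and $R\approx R'$ implies $R\cup S\approx R'\cup S$.
For tuples, $\vec a\approx\vec b$ means $\{\vec a\}\approx\{\vec b\}$.
In particular,
\begin{equation}\label{eq:add}
\vec a\approx\vec b\text{ and }\vec b\in R\quad\text{imply}\quad R\cup\{\vec a\}\approx R.
\end{equation}
So if two finite non-empty relations $F,F'$ meet the same $\approx$-classes of tuples, then $F\approx F\cup F'\approx F'$.

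A \emph{discontinuous chain} is a strictly increasing sequence $(R_\xi)_{\xi<\lambda}$ of non-empty relations, where $\lambda$ is a limit ordinal, such that $R_\xi\approx R_0$ for all $\xi$ but $\bigcup_\xi R_\xi\not\approx R_0$.

\begin{lemma}\label{lem:cases}\leavevmode
\begin{enumerate}
\item If $D$ is $n$-bounded, then every structure has at most $n$ $\approx$-classes of tuples, and non-empty relations that meet the same classes are $\approx$-equivalent.
\item If $D$ is not bounded, then there is no finite bound on the number of $\approx$-classes of tuples in a structure, or some structure has a discontinuous chain.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Take an equivalence relation that witnesses $n$-boundedness in $\A$.
If $R$ and $R'$ meet the same classes of it, then so do $R\cup S$ and $R'\cup S$, and hence $R\approx R'$.
So the witnessing relation refines $\approx$ on tuples.
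Moreover, each non-empty $R$ is $\approx$-equivalent to a finite subset that meets the same $\approx$-classes.
The remark after~\eqref{eq:add} finishes the argument.

2. Suppose that every structure has at most $n$ classes of tuples and no discontinuous chain.
Given $R\ne\emptyset$, let $R_0\subseteq R$ be finite and meet the same classes as $R$.
Enumerate $R\setminus R_0$ without repetitions as $(\vec a_\xi)_{\xi<\mu}$, and put $R_\eta:=R_0\cup\{\vec a_\xi\mid\xi<\eta\}$ for $\eta\le\mu$.
Then $R_\eta\approx R_0$ by induction on $\eta$.
Successor steps follow from~\eqref{eq:add}, and a first failure at a limit would give a discontinuous chain.
Hence $R\approx R_0$.
So non-empty relations that meet the same classes are equivalent, and $D$ is $n$-bounded.
\end{proof}

For the constancy atom, distinct elements are inequivalent.
For the atom ``$x$ takes at most countably many values'', all elements are equivalent, but there is a discontinuous chain of length $\omega_1$.
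So both alternatives occur.

Next we express $\approx$ inside the logic.
For $\gamma\in\FO$ and a distinguished $k$-tuple $\vec u$ of variables, let
\[
\gamma[T]:=\{\vec a\in A^k\mid s^{\vec u}_{\vec a}\vDash\gamma\text{ for some }s\in T\},\qquad D\langle\gamma\rangle:=\forall\vec u\,(\gamma\hook D(\vec u)).
\]
Then $T\vDash D\langle\gamma\rangle$ if and only if $\gamma[T]$ is empty or belongs to $D^\A$.
With new variables $\vec z,v,w$, and for a $k$-tuple $\vec t$ of terms not containing $\vec u$, define
\begin{align*}
\eqv(\gamma,\gamma')&:=\big(D\langle\gamma\rangle\tequiv D\langle\gamma'\rangle\big)\owedge\shriek\vec z\,\big(D\langle\gamma\lor\vec u=\vec z\rangle\tequiv D\langle\gamma'\lor\vec u=\vec z\rangle\big),\\
\homo(\vec t\,)&:=\shriek v\shriek w\,\big(\E(v=w)\timp\eqv(\vec u=\vec t,\ \vec u=\vec t\land v=w)\big).
\end{align*}
Both formulas hold in the empty team.

\begin{lemma}\label{lem:eqv}
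Let $T\neq\emptyset$.
\begin{enumerate}
\item If $\gamma[T]$ and $\gamma'[T]$ are non-empty, then $T\vDash\eqv(\gamma,\gamma')$ if and only if $\gamma[T]\approx\gamma'[T]$.
\item $T\vDash\homo(\vec t\,)$ if and only if $R\approx T(\vec t\,)$ for all non-empty $R\subseteq T(\vec t\,)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The first conjunct is the case $S=\emptyset$ in the definition of $\approx$.
For a $\vec z$-variant $T'$ we have $(\gamma\lor\vec u=\vec z)[T']=\gamma[T]\cup T'(\vec z)$, and likewise for $\gamma'$.
Here $T'(\vec z)$ ranges over all non-empty $S$.

2. Let $T'$ be a $\{v,w\}$-variant that satisfies $\E(v=w)$.
The first argument of $\eqv$ denotes $T(\vec t\,)$ in $T'$.
The second denotes the non-empty subset $\{s(\vec t\,)\mid s\in T',\ s(v)=s(w)\}$.
If $|A|\ge2$, every non-empty subset arises in this way.
If $|A|=1$, the only non-empty subset is $T(\vec t\,)$ itself.
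\end{proof}

\subsection{From many classes to constancy}

\begin{lemma}\label{lem:many}
If there is no finite bound on the number of $\approx$-classes of tuples, then $\FO(\negg,D)$ defines finiteness.
\end{lemma}
\begin{proof}
Take a unary predicate $N$ and a $k$-tuple $\vec g$ of unary function symbols.
Let $\vartheta$ be the closed formula
\begin{align*}
\negg\exists x\exists y\,\Big(&(N(x)\land N(y)\land x\ne y)\owedge\homo(\vec g(x))\owedge\homo(\vec g(y))\\
&\owedge\eqv\big(\vec u=\vec g(x),\ \vec u=\vec g(y)\big)\Big).
\end{align*}
We claim that $\A\vDash\vartheta$ if and only if $\vec g(a)\not\approx\vec g(b)$ for all distinct $a,b\in N$.
If $\vec g(a)\approx\vec g(b)$ for such $a,b$, then giving $x$ and $y$ the constant values $a$ and $b$ refutes $\vartheta$.
Conversely, let a team $T$ satisfy the formula in the large brackets, and let $s\in T$.
Then $s(x)$ and $s(y)$ are distinct elements of $N$, and Lemma~\ref{lem:eqv} gives
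\[
\{\vec g(s(x))\}\approx T(\vec g(x))\approx T(\vec g(y))\approx\{\vec g(s(y))\}.
\]

Now let $\A\vDash\vartheta$ and $\emptyset\ne T(y)\subseteq N$.
If $|T(y)|=1$, then $T\vDash\homo(\vec g(y))$.
If $T\vDash\homo(\vec g(y))$, then all tuples $\vec g(a)$ with $a\in T(y)$ are equivalent, so $|T(y)|=1$.
Hence Lemma~\ref{lem:so} applies with $\nu(x):=N(x)$ and $\cst(y):=\homo(\vec g(y))$.
It shows that $N$ is finite in every model of
\[
\chi:=\vartheta\owedge\exists x\,N(x)\owedge\fin^\sharp.
\]
Given $m\ge1$, take a structure with at least $m^k$ classes of tuples.
It has at least $m$ elements.
Let $N$ consist of $m$ of them, and let $\vec g$ map these to pairwise inequivalent tuples.
This is a model of $\chi$.
\end{proof}

\subsection{From discontinuous chains to well-orders}

If there are only few classes of tuples, the formula $\homo$ no longer isolates single values.
We use a discontinuous chain to express instead that a set has an upper bound in a linear order.
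This weaker test turns out to detect whether a second order is well-founded.

Take a unary predicate $N$, a binary symbol $\le$, a $k$-ary symbol $H$ and a $(k+1)$-ary symbol $G$.
Write $G_a:=\{\vec b\mid(a,\vec b)\in G\}$ and $G_X:=\bigcup_{a\in X}G_a$.
The formula
\[
\sm(x):=\eqv\big(H(\vec u)\lor G(x,\vec u),\ H(\vec u)\big)
\]
says, for non-empty $H$ and $T$, that $H\cup G_{T(x)}\approx H$.
Let $\vartheta$ be the conjunction of the following closed formulas:
\begin{enumerate}
\item[(i)] the $\FO$-sentence stating that $H$ and $N$ are non-empty, that $\le$ is a linear order on $N$, and that $G_a\subseteq G_b$ for all $a\le b$ in $N$;
\item[(ii)] $\shriek x\,\big(N(x)\timp(\top\otimes(\NE\owedge\sm(x)))\big)$;
\item[(iii)] $\forall x\,\big(N(x)\hook\negg\sm(x)\big)$.
\end{enumerate}

\begin{lemma}\label{lem:small}
Let $\A\vDash\vartheta$.
A team $T$ with $T(x)\subseteq N$ satisfies $\sm(x)$ if and only if $T(x)$ has an upper bound in $N$.
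Moreover, $N$ has no maximum.
\end{lemma}
\begin{proof}
The equivalence is clear for $T=\emptyset$, so let $X:=T(x)\neq\emptyset$.
Suppose that $b\in N$ is an upper bound of $X$.
Applying (ii) to the variant in which $x$ is constantly $b$ gives $H\approx H\cup G_b$.
Since $G_X\subseteq G_b$, we get
\[
H\cup G_X\approx(H\cup G_b)\cup G_X=H\cup G_b\approx H.
\]
If $X$ has no upper bound, then $G_X=G_N$, and $H\cup G_N\not\approx H$ by (iii).
Finally, a maximum of $N$ would be an upper bound of $N$, contradicting (iii).
\end{proof}

\begin{lemma}\label{lem:chain}
If some structure has a discontinuous chain, then $\FO(\negg,D)$ defines finiteness.
\end{lemma}
\begin{proof}
Take a further unary predicate $P$, a binary relation symbol $\prec$ and a binary function symbol $f$.
Let $\alpha\in\FO$ state that all values of $f$ lie in $N$, and that $\prec$ is a strict linear order on $P$ which has a largest element and in which every non-least element has an immediate predecessor.
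We think of an element $z$ as a code for the function $f(z,\cdot)\colon P\to N$.
Put
\begin{align*}
\beta(z,x,y)&:=\exists p\exists q\,\big(P(p)\land P(q)\land p\prec q\land x=f(z,p)\land y=f(z,q)\big),\\
\psi&:=\forall z\,\exists x\exists y\,\Big(\beta(z,x,y)\owedge\big(\top\limp(\sm(x)\timp\sm(y))\big)\Big).
\end{align*}
In a model of $\vartheta\owedge\alpha$, the formula $\psi$ holds if and only if there is a relation $Y\subseteq N^2$ such that
\begin{enumerate}
\item[(a)] for every $z\in A$ there are $p\prec q$ in $P$ with $(f(z,p),f(z,q))\in Y$, and
\item[(b)] for every $a\in N$, the set $Y_a:=\{y\mid(x,y)\in Y\text{ for some }x\le a\}$ has an upper bound in $N$.
\end{enumerate}
Indeed, by Lemma~\ref{lem:small}, a team $T$ that witnesses the existential quantifiers of $\psi$ yields $Y:=T(x,y)$.
Conversely, given $Y$, we choose for each $z$ one pair as in (a), and (b) is inherited by subsets of $Y$.

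We show that $\chi:=\vartheta\owedge\alpha\owedge\negg\psi$ defines finiteness.

\smallskip
\emph{$P$ is finite in every model of $\chi$.}
Suppose that $\vartheta\owedge\alpha$ holds and that $P$ is infinite.
Taking predecessors, starting from the largest element, gives an infinite descending sequence in $(P,\prec)$.
Choose a strictly increasing cofinal sequence $(b_\xi)$ in $(N,\le)$ indexed by an ordinal.
For $a\in N$ let $r(a)$ be the least $\xi$ with $a\le b_\xi$, and put
\[
Y:=\{(x,y)\in N^2\mid r(y)\le r(x)\}.
\]
As $r$ is monotone, $b_{r(a)}$ is an upper bound of $Y_a$, so (b) holds.
For each $z$, the map $p\mapsto r(f(z,p))$ goes from an ill-founded order into the ordinals.
It is therefore not strictly increasing, and this is (a).
Hence $\psi$ is true and $\chi$ is false.

\smallskip
\emph{Every size $m\ge1$ occurs.}
Let $(R_\xi)_{\xi<\lambda}$ be a discontinuous chain in $\A$.
Then $A$ is infinite and $|\lambda|\le|A^k|=|A|$.
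So we can let $(N,\le)$ be a copy of $\lambda$ inside $A$, and put $H:=R_0$ and $G_\xi:=R_\xi$.
Then (i) holds, (ii) is witnessed by one-element subteams, and (iii) holds because $\bigcup_\xi R_\xi\not\approx R_0$.

Let $P=\{p_1\prec\dots\prec p_m\}$.
Since $|N^m|\le|A|$, we can choose $f$ with values in $N$ so that every function from $P$ to $N$ has a code.
Now let $Y$ satisfy (b).
As $N$ has no maximum, there are $a_1<\dots<a_m$ in $N$ such that $a_{i+1}$ lies strictly above all of $Y_{a_i}$.
Then $(a_i,a_j)\notin Y$ for all $i<j$, so a code of $p_i\mapsto a_i$ violates (a).
Hence $\psi$ is false and $\chi$ is true.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
By Lemma~\ref{lem:cases}, one of Lemmas~\ref{lem:many} and~\ref{lem:chain} applies.
The claim follows from Lemma~\ref{lem:finiteness}.
\end{proof}

\section{Classification of the axiomatizable extensions}\label{sec:class}

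Boundedness alone cannot be sufficient, since an atom such as ``the domain is finite'' ignores the team and is $1$-bounded.
The remaining obstacle, however, is a purely classical one.

\begin{definition}
The logic $\FO[\DD]$ is first-order logic, with Tarski semantics, extended by atomic formulas $D\{\vec t_1,\dots,\vec t_m\}$ for all $m\ge1$ and all $D\in\DD$ and their renamed copies.
An assignment $s$ satisfies this formula if $\{s(\vec t_1),\dots,s(\vec t_m)\}\in D^\A$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\DD$ be any finite set of atoms.
Then $\FO(\negg,\DD)$ is axiomatizable if and only if every $D\in\DD$ is bounded and $\FO[\DD]$ is axiomatizable.
The same holds with ``compact'' in place of ``axiomatizable''.
\end{theorem}

\subsection{Reduction to classical logic}

We first show that every bounded atom is definable in $\BTL$ once the formulas of $\FO[D]$ are admitted as classical formulas.

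\begin{lemma}[Normal form]\label{lem:normal}
Let $D$ be $n$-bounded, and let $\varepsilon(\vec u,\vec v)$ be the $\FO[D]$-formula
\[
(D\{\vec u\}\leftrightarrow D\{\vec v\})\land\forall\vec w_1\cdots\forall\vec w_n\,\big(D\{\vec u,\vec w_1,\dots,\vec w_n\}\leftrightarrow D\{\vec v,\vec w_1,\dots,\vec w_n\}\big).
\]
With new variables $\vec y_1,\dots,\vec y_n$ and $\psi_i:=\con^n_\varepsilon(\vec y_i)\owedge\E\,\varepsilon(\vec x,\vec y_i)$, the formula $D(\vec x)$ is equivalent to
\[
\bot\ovee\exists\vec y_1\cdots\exists\vec y_n\Big(\psi_1\owedge\dots\owedge\psi_n\owedge\bigvee_{i=1}^n\varepsilon(\vec x,\vec y_i)\owedge D\{\vec y_1,\dots,\vec y_n\}\Big).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cases}, every non-empty $S\subseteq A^k$ is $\approx$-equivalent to a subset with at most $n$ elements.
Hence $\varepsilon$ defines $\approx$ on tuples, and $\eqr^n_\varepsilon$ is valid.
Both formulas hold in the empty team, so let $T\ne\emptyset$.

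If $T(\vec x)\in D^\A$, choose $\vec a_1,\dots,\vec a_n\in T(\vec x)$, possibly with repetitions, that represent all classes met by $T(\vec x)$.
Then $\{\vec a_1,\dots,\vec a_n\}\in D^\A$, and giving $\vec y_i$ the constant value $\vec a_i$ satisfies all conjuncts.

Conversely, let a variant $T'$ satisfy all conjuncts.
Each $T'(\vec y_i)$ lies in one class $K_i$, and $T(\vec x)=T'(\vec x)$ meets exactly the classes $K_1,\dots,K_n$.
For any $s\in T'$, the set $\{s(\vec y_1),\dots,s(\vec y_n)\}$ meets the same classes and belongs to $D^\A$.
So $T(\vec x)\in D^\A$ by Lemma~\ref{lem:cases}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
``$\Rightarrow$'':
Every $D\in\DD$ is bounded by Theorem~\ref{thm:unbounded}.
We translate $\alpha\in\FO[\DD]$ into $\alpha^\flat\in\FO(\negg,\DD)$.
First-order atomic formulas are left unchanged, and
\begin{align*}
&D\{\vec t_1,\dots,\vec t_m\}^\flat:=\top\limp\Big(\big(\homo(\vec t_1)\owedge\dots\owedge\homo(\vec t_m)\big)\timp D\big\langle\textstyle\bigvee_i\vec u=\vec t_i\big\rangle\Big),\\
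&(\neg\alpha)^\flat:=\top\limp(\alpha^\flat\timp\bot),\qquad(\alpha\land\beta)^\flat:=\alpha^\flat\owedge\beta^\flat,\qquad(\forall x\,\alpha)^\flat:=\forall x\,\alpha^\flat.
\end{align*}
We claim that $T\vDash\alpha^\flat$ if and only if all $s\in T$ satisfy $\alpha$.
The induction steps are immediate.
For the new atomic formulas, one direction follows by considering one-element subteams.
For the other, let a non-empty $U\subseteq T$ satisfy all $\homo(\vec t_i)$, and let $s\in U$.
Then $U(\vec t_i)\approx\{s(\vec t_i)\}$ for each $i$, and so
\[
\textstyle\bigcup_iU(\vec t_i)\approx\{s(\vec t_1),\dots,s(\vec t_m)\}\in D^\A.
\]
This proves the claim.
Thus $\alpha$ is valid exactly if $\alpha^\flat$ is, and $\Gamma\subseteq\FO[\DD]$ is satisfiable exactly if $\{\alpha^\flat\mid\alpha\in\Gamma\}\cup\{\NE\}$ is.
So $\FO[\DD]$ inherits either property.

\smallskip
``$\Leftarrow$'':
Let $\emptyset\neq\Phi\subseteq\FO(\negg,\DD)$.
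After a renaming, infinitely many constants are absent from $\Phi$.
Regard the expressions $D\{\dots\}$ as additional relation symbols, and apply Lemma~\ref{lem:normal}, Lemma~\ref{lem:elim} and Theorem~\ref{thm:lueck} in turn.
For each $\varphi\in\Phi$ this computes a sentence $\rho_\varphi\in\FO[\DD]$ and a combination $\varphi'$ of $\FO[\DD]$-formulas by $\negg$ and $\timp$, such that $\varphi$ and $\varphi'$ are equivalent in all models of $\rho_\varphi$.
In any structure, the new constants can be interpreted so that all $\rho_\varphi$ hold.

We now name assignments by constants, similarly to~\cite[Section~6]{Lue18}.
Let $\Lambda$ be the set of $\FO[\DD]$-formulas from which the $\varphi'$ are built.
Take new constants $c_{\beta,x}$ for $\beta\in\Lambda$ and $x\in\Var$, and let $\alpha_\beta$ be $\alpha$ with each free variable $x$ replaced by $c_{\beta,x}$.
Obtain $\varphi^\circ$ from $\varphi'$ by replacing each constituent $\alpha\in\Lambda$ with $\alpha_\alpha$, and $\negg,\timp$ with $\neg,\to$.
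Put
\[
\Phi^\circ:=\{\rho_\varphi,\varphi^\circ\mid\varphi\in\Phi\}\cup\{\alpha_\alpha\to\alpha_\beta\mid\alpha,\beta\in\Lambda\}.
\]
Then $\Phi$ is satisfied by a non-empty team if and only if $\Phi^\circ$ is satisfiable.
Given such a team $T$, make all $\rho_\varphi$ true, choose $s_\beta\in T$ so that it falsifies $\beta$ if possible, and interpret $c_{\beta,x}$ as $s_\beta(x)$.
Given a model of $\Phi^\circ$, define $s_\beta(x)$ as the value of $c_{\beta,x}$, and let $T:=\{s_\beta\mid\beta\in\Lambda\}$.
In both cases all implications $\alpha_\alpha\to\alpha_\beta$ hold, and $\alpha_\alpha$ is true exactly if $T\vDash\alpha$.
So $\varphi^\circ$ is true exactly if $T\vDash\varphi$.

A formula $\varphi$ is therefore valid if and only if it holds in the empty team and the finite, computable set $\{\negg\varphi\}^\circ$ is unsatisfiable.
This transfers axiomatizability.

For compactness, let $\Phi$ be finitely satisfiable.
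We may assume that some member of $\Phi$ fails in the empty team, so every finite subset is satisfied by a non-empty team.
Each finite subset of $\Phi^\circ$ is contained in $\Phi_0^\circ$ for a finite $\Phi_0\subseteq\Phi$.
Hence $\Phi^\circ$ is satisfiable by the compactness of $\FO[\DD]$, and so is $\Phi$.
\end{proof}

\subsection{Maximality of bounded team logic}

\begin{theorem}\label{thm:maximal}
Let $\LL=\FO(\negg,\DD)$ for a countable set $\DD$ of atoms.
Suppose that all atoms in $\DD$ are first-order definable, or that $\LL$ has the Löwenheim--Skolem property.
If $\LL$ is axiomatizable or compact, then $\LL\le\BTL$.
Conversely, if $\LL\le\BTL$, then $\LL$ is compact, and it is axiomatizable if $\DD$ is finite.
\end{theorem}

The next lemma is Lindström's argument~\cite{Lin69}.
We prove it in the appendix because our logics need not be closed under relativization.

\begin{lemma}\label{lem:lindstroem}
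If $\FO(\negg,\DD)$ has the Löwenheim--Skolem property and does not define finiteness, then each of its closed formulas is equivalent on non-empty teams to an $\FO$-sentence.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
Let $\LL$ be axiomatizable or compact.
Each $D\in\DD$ is bounded by Theorem~\ref{thm:unbounded}.
By Lemma~\ref{lem:normal}, it suffices to show that each formula $D\{\vec x_1,\dots,\vec x_m\}$ is equivalent to an $\FO$-formula.
If $D$ is first-order definable, substitute $\bigvee_i\vec u=\vec x_i$ for $R(\vec u)$ in its definition.
Under the Löwenheim--Skolem property, Lemmas~\ref{lem:finiteness} and~\ref{lem:lindstroem} give an $\FO$-sentence equivalent to the closed formula $D\langle\bigvee_i\vec u=\vec c_i\rangle$, where the $\vec c_i$ are new constants.
Replace these constants by variables.

Conversely, let $\LL\le\BTL$.
By Theorem~\ref{thm:complete}, $\LL$ is compact and its closed formulas are first-order.
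As above, all $D\in\DD$ are then bounded and all formulas $D\{\vec x_1,\dots,\vec x_m\}$ are first-order.
The latter holds effectively in $m$, since one can substitute into an $\FO$-sentence equivalent to $D\langle R(\vec u)\rangle$.
So $\FO[\DD]$ is axiomatizable for finite $\DD$, and Theorem~\ref{thm:main} applies.
\end{proof}

The hypothesis of Theorem~\ref{thm:maximal} cannot be dropped.
Let $D$ say that the domain is uncountable.
Then $D$ is $1$-bounded, and $\FO[D]$ is a fragment of the logic with the quantifier ``there exist uncountably many'', which is axiomatizable and compact for countable sets~\cite{Kei70}.
By Theorem~\ref{thm:main}, $\FO(\negg,D)$ has both properties.
By Theorem~\ref{thm:complete}, $D$ is not definable in $\BTL$.

\subsection{Domain-independent atoms}

An atom is \emph{domain independent} if $\sigma=\emptyset$ and the truth of $R\in D^\A$ does not depend on $A$, as long as $R\subseteq A^k$.
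The atoms of dependence, independence, inclusion and exclusion are of this kind.
Within this class, Lück's theorem is already optimal.

\begin{corollary}\label{cor:independent}
For a domain-independent atom $D$, the following are equivalent:
\begin{enumerate}
\item $\FO(\negg,D)$ is axiomatizable.
\item $\FO(\negg,D)$ is compact.
\item $D(\vec x)$ is equivalent to a Boolean combination of formulas $\E\gamma(\vec x)$, where each $\gamma$ is a conjunction of equalities and inequalities.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:lueck}, 3.\ implies 1.\ and 2.
Assume 1.\ or 2., so that $D$ is $n$-bounded for some $n$, and let $A$ be infinite.
The relation $\approx$ is invariant under permutations of $A$.
Among $n+1$ pairwise disjoint tuples of one equality type, two are equivalent by Lemma~\ref{lem:cases}.
By invariance, any two disjoint tuples of this type are equivalent.
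Any two tuples of this type are disjoint from a third one, so they are equivalent too.

Hence membership of $R$ in $D^\A$ depends only on the set of equality types that occur in $R$.
Since any two relations fit into a common infinite domain, domain independence gives 3.
\end{proof}

For instance, no atom that bounds the number of values of $x$ by a fixed non-zero cardinal can be added to $\FO(\negg)$.
This includes ``$x$ takes at most countably many values'', although the corresponding classical quantifier is axiomatizable.

\section{Strict semantics}\label{sec:strict}

A team satisfies the strict splitting $\varphi\otimes_s\psi$ if it is the disjoint union of a team satisfying $\varphi$ and one satisfying $\psi$.
It satisfies $\exists_sx\,\varphi$ if $\{s^x_{F(s)}\mid s\in T\}\vDash\varphi$ for some $F\colon T\to A$~\cite{Gal12}.
These operators are not local, so the previous section does not cover them.
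Lück~\cite{Lue18} observed that they can count assignments, and asked whether $\FO(\negg)$ keeps its good properties when they are added.
It does not, because overwriting variables turns the counting of assignments into the counting of values.

\begin{theorem}\label{thm:strict}
Let $\LL$ be $\FO(\negg)$ extended by $\otimes_s$, by $\exists_s$, or by both, or let $\LL$ be the closure of $\FO$ under $\negg,\timp,\forall,\otimes_s$ and $\exists_s$.
Then $\LL$ is not compact, and second-order validity is many-one reducible to validity in $\LL$.
In particular, $\LL$ is not axiomatizable.
\end{theorem}
\begin{proof}
There is a formula $\one\in\LL$ that expresses $|T|\le1$, namely
\[
\negg(\NE\otimes_s\NE)\qquad\text{or}\qquad\negg\exists_sz\,\exists_sw\,\big(\E(z=w)\owedge\E(z\ne w)\big).
\]
For the second formula, note that $\exists_s$ never enlarges a team.
If $T$ has two distinct members, then $A$ has two elements $a\ne b$.
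We give $z$ the value $a$ in one member and $b$ in the other, and $w$ the value $a$ throughout.

Let $\beta$ and $V$ be as in Lemma~\ref{lem:so}.
For $y\in V$ with $V\setminus\{y\}=\{v_1,\dots,v_m\}$, put
\[
\cst(y):=\exists v_1\cdots\exists v_m\Big(\bigwedge_{i=1}^mv_i=y\owedge\one\Big),
\]
using whichever existential quantifier is available.
Let $T$ be a $V$-variant of a one-element team, so that its members agree outside $V$.
The equalities force each $s\in T$ to be replaced by the assignment that has the value $s(y)$ on all of $V$.
The resulting team has exactly $|T(y)|$ elements.
So Lemma~\ref{lem:so} applies with $\nu(x):=(x=x)$, and a one-element team in $\A$ satisfies $\beta^\sharp$ if and only if $\A\vDash\beta$.

If the lax quantifier is missing, add an unused variable $v$ to $V$ and write $\forall v\,\exists_sx$ for each quantifier $\exists x$ in the definition of $\beta^\sharp$.
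This produces $\{v,x\}$-variants.
It can give an assignment any non-empty set of values for $x$, by mapping the values of $v$ onto that set.
The proof of Lemma~\ref{lem:so} needs nothing more.

Consequently, $\beta$ is valid if and only if $(\NE\owedge\one)\timp\beta^\sharp$ is valid.
The formulas $\NE$, $\one$ and $\fin^\sharp$ together with all sentences ``$|A|\ge m$'' violate compactness.
\end{proof}

\section{Conclusion}

\begin{figure}[t]
\centering
\begin{tabular}{lll}
\toprule
Added to $\FO(\negg)$&Axiomatizable&Reference\\
\midrule
all bounded constancy atoms&yes&Theorem~\ref{thm:complete}\\
any atom $D$&iff $D$ is bounded and $\FO[D]$ is axiomatizable&Theorem~\ref{thm:main}\\
a first-order definable atom&iff it is definable in $\BTL$&Theorem~\ref{thm:maximal}\\
a domain-independent atom&iff it is definable in $\B(\FO)$&Corollary~\ref{cor:independent}\\
$\otimes_s$ or $\exists_s$&no&Theorem~\ref{thm:strict}\\
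\bottomrule
\end{tabular}
\caption{Extensions of $\FO(\negg)$. The same table holds for compactness.}\label{fig:summary}
\end{figure}

Figure~\ref{fig:summary} collects the results.
A collapse to $\B(\FO)$ is not necessary for an axiomatization.
What is necessary is that formulas see only which of boundedly many classes a team meets.
This also accounts for a contrast in~\cite{Lue18}: propositional and modal dependence atoms compare truth values, of which there are two, while first-order dependence atoms compare elements of an arbitrarily large domain.

For atoms that are not first-order definable, Theorem~\ref{thm:main} leaves a question about the classical logic $\FO[D]$, which has to be answered case by case.
Among the non-local operators we have treated only the strict first-order ones.
Our argument for them relies on assignments merging when a variable is overwritten.
It does not apply to semantics based on multisets, and we have not considered the strict modal operators.

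\appendix

\section{Proof details for Section~\ref{sec:unbounded}}

\begin{proof}[Proof of Lemma~\ref{lem:so}]
Let $\gamma$ be a subformula of $\beta$.
Call a $V$-variant $T$ of $T_0$ \emph{suitable} for $\gamma$ if each free individual variable of $\gamma$ is constant in $T$ with a value in $N$, and $T(\vec x_X)$ is a relation on $N$ for each free relation variable $X$.
Such a team is non-empty, and it determines an interpretation of the free variables of $\gamma$.
We show by induction that $T\vDash\gamma^\sharp$ if and only if $\gamma$ holds on $N$ under this interpretation.

For first-order atomic formulas this is clear.
The formula $\E(\vec x_X=\vec y)$ says that the constant value of $\vec y$ belongs to $T(\vec x_X)$.
The Boolean cases are immediate.

For the quantifiers we use three facts about the teams $T'$ over which they range.
They are again $V$-variants of $T_0$, they leave the interpretation of the other variables unchanged, and they realize every non-empty relation as the set of values of the quantified variables.
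The conjuncts $\nu$ restrict this relation to $N$, and by assumption $\cst(y)$ restricts $T'(y)$ to a single element.
So the admitted teams are suitable for the next subformula, and they realize exactly the elements of $N$, respectively the non-empty relations on $N$.

The lemma is the case $\gamma=\beta$ and $T=T_0$.
\end{proof}

\section{Proof details for Section~\ref{sec:class}}

\begin{proof}[Proof of Lemma~\ref{lem:lindstroem}]
If $P$ is finite in all countable models of a closed formula $\chi$, then it is finite in all models.
Otherwise we could add to $\chi$ that a new function is injective and not surjective on $P$, and pass to a countable model.

Let $\varphi$ be closed and have the finite vocabulary $\sigma$.
We identify functions with their graphs.
Then the equivalence $\equiv_m$ of $\sigma$-structures up to quantifier rank $m$ has finitely many classes, each defined by an $\FO$-sentence.

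Suppose that for every $m$ there are countably infinite structures $\A\equiv_m\A'$ with $\A\vDash\varphi$ and $\A'\nvDash\varphi$.
We may place both on the same domain, with $\A'$ interpreting a disjoint copy $\sigma'$ of $\sigma$.
Let $\varphi'$ be the corresponding copy of $\varphi$.
By Fraïssé's theorem (see~\cite{EFT}), there is a back-and-forth sequence $I_0,\dots,I_m$ of non-empty sets of finite partial isomorphisms.
There are only countably many such maps, so they can be coded by elements of the domain through a ternary relation.
Let $\chi$ be the conjunction of $\varphi$, $\negg\varphi'$ and an $\FO$-sentence that states the following:
\begin{itemize}
\item $(P,\prec)$ is a linear order with a largest element, and every non-least element has an immediate predecessor.
\item Each $p\in P$ indexes a non-empty set $I_p$ of codes of partial isomorphisms from the $\sigma$-part to the $\sigma'$-part.
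\item For $q\prec p$, each map in $I_p$ has extensions in $I_q$ with any given element in the domain, and with any given element in the range.
\end{itemize}
Then $\chi$ has models with $|P|=m+1$ for all $m$.
If $P$ were infinite in a countable model, the union of the $I_p$ along an infinite descending sequence would be a back-and-forth system.
The two parts would then be isomorphic, contradicting $\varphi\owedge\negg\varphi'$.
So $\chi$ defines finiteness, contrary to our assumption.

Hence, for some $m$, the truth of $\varphi$ in a countably infinite structure depends only on its $\equiv_m$-class.
Thus $\varphi$ agrees on these structures with an $\FO$-sentence $\alpha$ over $\sigma$.
By the first paragraph, $\negg(\varphi\tequiv\alpha)\owedge\forall x\,P(x)$ has only finite models.
Their size is bounded, since the logic does not define finiteness.
So $\varphi$ and $\alpha$ differ on only finitely many finite $\sigma$-structures up to isomorphism.
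Each of these is characterized by an $\FO$-sentence, and we correct $\alpha$ accordingly.
\end{proof}

\end{document}
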